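# MDPs as Distribution Transformers: Undecidability of Safety and Completeness of Affine Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The initialized safety problem asks whether some strategy keeps the state distribution of a Markov decision process inside a given polytope forever. The problem was known to be Positivity-hard. We prove that it is undecidable, and in fact $\Pi^0_1$-complete. This holds for one fixed MDP in which a single state offers a choice, between two actions, and the safe set bounds the probability of a single state. By a different argument, the problem is also $\Pi^0_1$-complete for memoryless strategies.

We then determine what affine invariants can achieve. For a given template size, their existence under arbitrary strategies is decidable in PSPACE. Without a size bound it is undecidable. However, every instance that is safe with a positive margin has an affine invariant, so the optimal margin can be computed to any precision.

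**Keywords:** Markov decision processes · distribution transformers · undecidability · invariant synthesis

## 1 Introduction

A strategy in a Markov decision process (MDP) determines a probability distribution over the states at every time step. When the MDP models a population of molecules or agents, this stream of distributions is the quantity one observes. A natural requirement is that it stay in a prescribed polytope. Deciding whether some strategy achieves this from a given initial distribution is the *initialized safety problem* [3].

The problem is Positivity-hard already for Markov chains [2]. Akshay, Chatterjee, Meggendorfer and Žikelić [1] therefore proposed to search for affine invariants that certify safety, and gave two PSPACE algorithms. The first is relatively complete, but only for memoryless strategies. The second handles more general strategies and is incomplete. This leaves two questions. Is the problem itself decidable? And how much is lost by using affine invariants?

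The usual route to undecidability is blocked by convexity. The average of two safe streams is safe, so a controller that is asked to guess discrete outcomes can hedge between them. We overcome this by making the controller prove, through linear programming duality, that it never hedges.

**Our contributions** are as follows.

1. We show that initialized safety is $\Pi^0_1$-complete, even for a fixed MDP with one binary choice and the safe set $\{\mu\mid\mu(s)\le\frac14\}$ (Theorem 1). More generally, we characterize the affine sections of the sets of safe initial distributions (Theorem 3).
2. We show that the existence of a safe *memoryless* strategy is $\Pi^0_1$-complete as well (Theorem 2).
3. We extend the relative completeness of [1] from memoryless to all strategies, with the same PSPACE bound (Theorem 4).
4. We prove that affine invariants certify *every* instance with a positive safety margin (Theorem 5). With no assumption on the margin, their existence is undecidable (Theorem 6).

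### 1.1 Related Work

*Distribution-based safety.* Akshay, Genest and Vyas [3] showed that safety from some initial distribution is PTIME-complete, and that safety from all distributions in the safe set is coNP-complete. For the initialized problem, the strongest lower bound we know of is Positivity-hardness [2]. Undecidability was known for probabilistic automata, where all states must use the same action [3], and for $\omega$-regular specifications [14]. Neither setting is convex.

*Invariants and approximation.* The method of [1] has been extended to reach-avoid [4], $\omega$-regular [5] and entropy [6] objectives, again with relative completeness for memoryless strategies. Approximate or robust verification is known for Markov chains [7] and for MDPs with a unique compact invariant set [10]. Sufficient conditions for affine invariants based on ergodicity appear in [6]. Theorem 5 needs no assumption on the MDP. Monniaux [17] proved that the existence of polyhedral invariants is undecidable for linear programs with control locations.

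*Linear loops and control.* Karimov, Ouaknine and Worrell [13] recently proved that termination of linear constraint loops over the reals, from all initial points, is decidable. We obtain undecidability from a given initial point. Reachability in linear control systems is undecidable for non-convex control sets and Positivity-hard for polytopes [12].

*Techniques.* Simulating machines by saturated linear maps is classical [20]. Such maps have been encoded in optimality conditions of optimization problems in [11] and [15]. Here the optimality conditions must themselves form a convex, time-invariant system. The use of recurrence sequences to measure Diophantine approximation, on which Section 5 builds, is due to Ouaknine and Worrell [18].

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $\Delta(S)$ for the set of distributions on a finite set $S$. Vector inequalities and $v^+=\max(v,0)$ are read coordinatewise. The class $\Pi^0_1$ consists of the complements of recursively enumerable sets. All input numbers are rational.

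### 2.1 Markov Systems

An MDP $\mathcal M=(S,\mathit{Act},\delta)$ has finitely many states, a finite non-empty set $\mathit{Act}(s)$ of actions at each state, and distributions $\delta(s,a)\in\Delta(S)$. A *choice state* is a state with more than one action. The MDP has *one binary choice* if it has exactly one choice state, and this state has two actions. Strategies may randomize and depend on the history. A strategy is *memoryless* if its distribution over actions depends only on the current state.

### 2.2 Streams and Invariants

A *flow* out of $\mu\in\Delta(S)$ is a family $f(s,a)\ge0$ with $\sum_a f(s,a)=\mu(s)$. It leads to the *successor* $\mathrm{succ}(f)=\sum_{s,a}f(s,a)\delta(s,a)$. The pairs consisting of a distribution and a successor form a rational polytope.

A *stream* is an infinite sequence of distributions, each a successor of the previous one. Streams are exactly the sequences induced by strategies. Given a strategy, let $f_t(s,a)$ be the probability of being in $s$ and playing $a$ at time $t$. Given flows $f_t$, play $a$ in $s$ at time $t$ with probability $f_t(s,a)/\mu_t(s)$.

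An *affine safe set* is $H=\{\mu\in\Delta(S)\mid h^i\cdot\mu\ge0\text{ for all }i\in[N_H]\}$, where $N_H\ge1$. Constant terms are absorbed using $\sum_s\mu(s)=1$. A distribution $\mu_0$ is *$H$-safe* if some stream from $\mu_0$ stays in $H$.

A set is *recurrent* if each of its points has a successor in it. By convexity, $\mathrm{conv}(V)$ is recurrent as soon as each point of $V$ has a successor in $\mathrm{conv}(V)$. An *affine invariant* is a recurrent polytope $I$ with $\mu_0\in I\subseteq H$. It has *size* $N_I$ if it is cut out of $\Delta(S)$ by $N_I$ inequalities with real coefficients. In the language of [1], it is an affine inductive distributional invariant under some distribution strategy.

## 3 Problem Statement and Examples

> **Problem Statement.** Given an MDP $\mathcal M$, a distribution $\mu_0$ and an affine safe set $H$, decide whether $\mu_0$ is $H$-safe.

Our two lower bounds use only the *threshold sets* $H_s=\{\mu\mid\mu(s)\le\frac14\}$.

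**Theorem 1.** *Initialized safety is $\Pi^0_1$-complete. Moreover, there are a fixed MDP with one binary choice and a state $s$ for which the set of rational $H_s$-safe distributions is $\Pi^0_1$-complete.*

**Theorem 2.** *Deciding whether $\mu_0$ is $H$-safe under some memoryless strategy is $\Pi^0_1$-complete, even if $H$ is a threshold set.*

We first prove the upper bounds, and then reduce arbitrary safe sets to thresholds.

**Lemma 1.** *Let $W_n$ be the set of distributions from which one can stay in $H$ for $n$ steps. Then $W_n$ is a rational polytope computable from $n$, and the $H$-safe distributions form $\bigcap_nW_n$. Both problems above are in $\Pi^0_1$.*

*Proof.* The set $W_n$ is a projection of the polytope of safe finite streams. By compactness, arbitrarily long safe finite streams from $\mu_0$ yield an infinite one. Likewise, the memoryless strategies that are safe for $n$ steps form nested compact semialgebraic sets, and emptiness of each of these is decidable. ∎

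**Lemma 2.** *From $\mathcal M$ and $H$ one can compute an MDP $\mathcal M'$, a state $s$ and an injective rational affine map $\iota$ with the following properties.*

1. *$\mathcal M'$ has as many choice states as $\mathcal M$, with the same numbers of actions.*
2. *$\mu_0$ is $H$-safe if and only if $\iota(\mu_0)$ is $H_s$-safe. The same holds for memoryless strategies.*
3. *If $\mu_0$ has an eventually periodic stream in $H$, then $\iota(\mu_0)$ has an affine invariant in $H_s$.*

*Proof.* Let $m=N_H$, and scale the $h^i$ so that $|h^i(v)|\le1$ for all states $v$. First slow $\mathcal M$ down. Use states $(v,i)$ for $i\in[m]$, where $(v,i)$ moves to $(v,i+1)$ if $i<m$. The state $(v,m)$ has the actions of $v$, leading to layer $1$. Let $\iota$ place $\mu_0$ on layer $1$, and put $w(v,i)=h^i(v)$. Streams $(\mu_t)$ of $\mathcal M$ correspond to streams $(\nu_n)$ of the slowed MDP, with $w\cdot\nu_{tm+i-1}=h^i\cdot\mu_t$.

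Next add two states $s,\bar s$, both of which move to $\mu^*=\{s\mapsto\frac14,\bar s\mapsto\frac34\}$. At every other state $u$, each action has its old effect with probability $\frac12$. It leads to $s$ with probability $(1-w(u))/4$ and to $\bar s$ with probability $(1+w(u))/4$. The resulting streams $(\mu'_n)$ equal $2^{-n}\nu_n$ on the old states and satisfy
$$\mu'_0(s)=0,\qquad \mu'_{n+1}(s)=\tfrac14-\tfrac14\,2^{-n}\,w\cdot\nu_n .$$
This proves 1 and 2.

If $\nu_{n+L}=\nu_n$ for $n\ge T$, then $\mu'_{n+L}-\mu^*=2^{-L}(\mu'_n-\mu^*)$ for $n>T$. Hence $\mathrm{conv}\{\mu^*,\mu'_0,\dots,\mu'_{T+L}\}$ is recurrent, which proves 3. ∎

The next example contains the idea behind Theorem 1.

**Example 1.** Fix a number $a$, and consider the constraints $y\ge a$, $y\ge0$, $0\le\lambda\le1$ and $y=\lambda a$. They are satisfiable, and they force $y=\max(a,0)$, because $y-\lambda a=\lambda(y-a)+(1-\lambda)y$. If $a$ is itself a variable, the product $\lambda a$ is not linear. We will chain infinitely many such gadgets so that all these products cancel. △

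## 4 Undecidability for General Strategies

A *loop* is a finite system of rational affine inequalities $\ell_i(x,x')\ge0$, where $x$ and $x'$ range over a compact rational box. A *run* is an infinite sequence $(x_t)$ in the box with $\ell_i(x_t,x_{t+1})\ge0$ for all $i$ and $t$. We first embed loops in MDPs, and then show that loops can compute.

### 4.1 From Loops to MDPs

**Lemma 3.** *From a loop one can compute an MDP with one binary choice, a safe set $H=\{\mu\mid w\cdot\mu\ge0\}$ and an injective rational affine map $\iota$ such that $\iota(x_0)$ is $H$-safe if and only if the loop has a run from $x_0$. An eventually constant run yields an eventually periodic stream in $H$.*

*Proof.* Rescale the box to $[0,1]^d$, let the inequalities be $\ell_1,\dots,\ell_m$, and put $p=md+1$. The MDP is deterministic. Its choice state $c$ has actions $a$ and $b$, which enter the paths
$$a_1\to\dots\to a_{2p-1}\to c\qquad\text{and}\qquad b_1\to\dots\to b_{2p-1}\to c .$$
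It also has a separate clock cycle $z_0\to\dots\to z_{p-1}\to z_0$.

Let $\eta=1/(2d+1)$. The distribution $\iota(x_0)$ puts mass $\eta$ on $z_0$. For each $k\in[d]$ it also contains two *packets* of mass $\eta$:

- One packet has $\eta x_{0,k}$ on $b_{p-k+1}$ and the rest on $a_{p-k+1}$.
- The other sits on $a_{2p-k+1}$, where $a_{2p}$ means $c$.

Under every strategy, $c$ holds one packet at each time $tp+k-1$ with $t\ge0$ and $k\in[d]$, and no mass at other times. Let $x_{t+1,k}\in[0,1]$ be the fraction of that packet which plays $b$. Streams then correspond to arbitrary sequences $x_1,x_2,\dots$ in $[0,1]^d$.

At time $tp+id$, where $i\in[m]$, the clock is in $z_{id}$. The mass on the $b$-path is then exactly
$$\eta x_{t+1,k}\text{ on }b_{id-k+1}\qquad\text{and}\qquad\eta x_{t,k}\text{ on }b_{p+id-k+1}\qquad(k\in[d]).$$
The map $(i,k)\mapsto id-k+1$ is a bijection from $[m]\times[d]$ to $[p-1]$. We may therefore let $w(b_{id-k+1})$ and $w(b_{p+id-k+1})$ be the coefficients of $x'_k$ and $x_k$ in $\ell_i$. Let $w(z_{id})$ be the constant term of $\ell_i$. Give the other clock states weight $2d\max_j|w(b_j)|$, and all remaining states weight $0$.

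Then $w\cdot\mu_{tp+id}=\eta\,\ell_i(x_t,x_{t+1})$, while $w\cdot\mu_n\ge0$ at all other times. Both claims follow. ∎

### 4.2 Forcing a Computation by Duality

**Lemma 4.** *Let $A\in\mathbb Q^{d\times d}$ and $b\in\mathbb Q^d$. Suppose that the sequence $w_0=0$, $w_{t+1}=(Aw_t+b)^+$ stays in $[0,1]^d$. One can compute a loop in variables $(y,\lambda,g)$ that has a run from the origin, and in which every such run satisfies $y_t=w_t$ for all $t$. If $(w_t)$ is eventually constant, then so is one of these runs.*

*Proof.* Choose a rational $\varepsilon\in(0,\frac12]$ with $\varepsilon\sum_{i,j}|A_{ij}|\le\frac14$. The variables range over $y,\lambda\in[0,1]^d$ and $|g|\le d+2\|b\|_1$. The loop is
$$y'\ge Ay+b,\qquad \lambda\le\tfrac12\mathbf 1+\varepsilon A^\top\lambda',\qquad g=\tfrac12\mathbf 1^\top y'-b^\top\lambda'+\varepsilon g'.$$

Take any bounded sequences $(y_t)$ and $(\lambda_t)$ with $y_0=0$, and put $\kappa_t=\frac12\mathbf 1+\varepsilon A^\top\lambda_{t+1}-\lambda_t$. Then
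$$\sum_{t\ge1}\varepsilon^{t-1}\bigl(\tfrac12\mathbf 1^\top y_t-b^\top\lambda_t\bigr)=\sum_{t\ge1}\varepsilon^{t-1}\bigl(\lambda_t^\top(y_t-Ay_{t-1}-b)+\kappa_t^\top y_t\bigr).\tag{1}$$
Indeed, the right side minus the left side is $\sum_{t\ge1}(\varepsilon^t\lambda_{t+1}^\top Ay_t-\varepsilon^{t-1}\lambda_t^\top Ay_{t-1})$, which telescopes to $-\lambda_1^\top Ay_0=0$.

Consider a run from the origin. Since $(g_t)$ is bounded, the third constraint shows that the left side of (1) equals $g_0=0$. All four vectors $\lambda_t$, $\kappa_t$, $y_t$ and $y_t-Ay_{t-1}-b$ are non-negative, so every product on the right vanishes. Also $\lambda_t+\kappa_t\ge\frac14\mathbf 1$. Hence, in each coordinate, one of the inequalities $y_t\ge Ay_{t-1}+b$ and $y_t\ge0$ is tight. This means $y_t=(Ay_{t-1}+b)^+$, and so $y_t=w_t$.

To construct a run, put $y_t=w_t$. Let $D_t$ be the diagonal $0/1$ matrix that marks the positive coordinates of $Aw_{t-1}+b$. The map
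$$(\lambda_t)_{t\ge1}\longmapsto\bigl(D_t(\tfrac12\mathbf 1+\varepsilon A^\top\lambda_{t+1})\bigr)_{t\ge1}$$
is a contraction of the space of $[0,1]^d$-valued sequences in the supremum norm. Take its fixed point, and set $\lambda_0=0$. The first two constraints hold, and the right side of (1) vanishes. Put
$$g_t=\sum_{k>t}\varepsilon^{k-t-1}\bigl(\tfrac12\mathbf 1^\top w_k-b^\top\lambda_k\bigr).$$
These numbers lie in the allowed interval and satisfy the third constraint. By (1), $g_0=0$.

Finally, if $w_t$ is constant for $t\ge T$, then $D_t$ is constant for $t>T$. By uniqueness of the fixed point, so is $\lambda_t$, and hence so is $g_t$. ∎

A *counter machine* [16] has finitely many locations and finitely many counters, which are initially zero. Each location $\ell$ acts on one counter $j(\ell)$ in one of two ways. It may increment the counter and go to $\ell^+$. Or it may test the counter, going to $\ell^0$ if it is zero, and otherwise decrementing it and going to $\ell^+$. We encode a configuration by $(e,v)$, where $e$ is the unit vector of the location and $v_j=2^{-c_j}$ for the counter values $c_j$.

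**Lemma 5.** *From a counter machine one can compute $A$ and $b$ as in Lemma 4, and a rational affine map $\Lambda$, such that $\Lambda(w_t)$ encodes the configuration at time $t$. If the configuration is eventually constant, so is $w_t$.*

*Proof.* For a configuration $(e,v)$, put
$$\alpha_\ell=(v_{j(\ell)}+e_\ell-1)^+,\qquad\beta_\ell=(2v_{j(\ell)}+e_\ell-2)^+ .$$
Then $\alpha_\ell=e_\ell v_{j(\ell)}$. Moreover, $\beta_\ell$ is $1$ if the machine is at $\ell$ with counter $j(\ell)$ zero, and $0$ otherwise. Writing $\mathbf 1_\ell$ for the unit vector of $\ell$, the next configuration is
$$v_j'=v_j-\sum_{\ell\text{ increments }j}\tfrac12\alpha_\ell+\sum_{\ell\text{ tests }j}(\alpha_\ell-\beta_\ell),$$
$$e'=\sum_{\ell\text{ increments}}e_\ell\mathbf 1_{\ell^+}+\sum_{\ell\text{ tests}}\bigl(\beta_\ell\mathbf 1_{\ell^0}+(e_\ell-\beta_\ell)\mathbf 1_{\ell^+}\bigr).$$
This is a linear function $L(e,v,\alpha,\beta)$.

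Let $w_0=0$, and let $w_{t+1}=(1,e,v,\alpha,\beta)$ be computed from the configuration at time $t$. Define
$$\Lambda(o,e,v,\alpha,\beta)=L(e,v,\alpha,\beta)+(1-o)(e^{\rm init},v^{\rm init}).$$
Then $\Lambda(w_t)$ is the configuration at time $t$. The vector $w_{t+1}$ lies in the unit cube and is the positive part of a fixed affine function of $\Lambda(w_t)$. ∎

### 4.3 The Shape of Safe Initial Distributions

Call $K\subseteq[0,1]^k$ *effectively convex* if some program enumerates vectors $c\in\mathbb Z^{k+1}$ such that $K$ consists of the points $x\in[0,1]^k$ with $c\cdot(1,x)\ge0$ for every enumerated $c$. By Lemma 1, the preimage of the set of safe distributions under a rational affine map $[0,1]^k\to\Delta(S)$ is effectively convex. This is the only restriction.

**Theorem 3.** *From a program for an effectively convex set $K$ one can compute an MDP with one binary choice, a state $s$ and an injective rational affine map $\iota$ such that*
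$$K=\{x\in[0,1]^k\mid\iota(x)\text{ is }H_s\text{-safe}\}.$$
*If the program halts and $x\in K$, then $\iota(x)$ has an affine invariant in $H_s$.*

*Proof.* We use a register $r\in[-1,1]$, initially $0$, and three kinds of commands:

- *skip* leaves $r$ unchanged;
- *add*$(u)$, for $u\in\{-1,0,1\}^{k+1}$, replaces $r$ by $\frac r2+\frac{u\cdot(1,x)}{2k+2}$;
- *check* requires $r\ge0$ and resets $r$ to $0$.

All commands keep $r$ in $[-1,1]$. Write $c=\sum_{i<N}2^iu_i$ in signed binary digits. Starting from $r=0$, the commands *add*$(u_0),\dots,$ *add*$(u_{N-1})$ produce $r=2^{-N}c\cdot(1,x)/(k+1)$. A subsequent *check* therefore tests whether $c\cdot(1,x)\ge0$.

Since counter machines are universal, we can compute one whose locations are labelled by commands and which behaves as follows. It simulates the program, and for each enumerated $c$ it issues the above commands, with only *skip* in between. If the program halts, the machine enters a *skip* location that tests a counter and returns to itself. Its configuration then becomes constant.

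Take the loop given by Lemmas 4 and 5, and read the location bits $e_\ell$ from $\Lambda(y)$. Let $F_\ell(r,x)$ be the affine update of the command at $\ell$. Add the variables $x$ and $r$, with the constraints
$$x'=x,\qquad|r'-F_\ell(r,x)|\le2(1-e_\ell)\ \text{ for all }\ell,\qquad r\ge e_\ell-1\ \text{ for all check locations }\ell .$$
Start with the given $x$ and all other variables zero. In every run, the $e_\ell$ are the true location bits. The new constraints are vacuous when $e_\ell=0$, and they execute the command when $e_\ell=1$.

Thus a run exists if and only if $x\in K$. If moreover the program halts, there is an eventually constant run. Now apply Lemmas 3 and 2. ∎

*Proof of Theorem 1.* Let $\mathit{Halt}\subseteq\mathbb N$ be the halting set. For each $n\in\mathit{Halt}$, enumerate the inequality
$$x_2-2\cdot2^{-n}x_1+\tfrac34\,4^{-n}\ge0 ,$$
with denominators cleared. At $x=(2^{-m},4^{-m})$ its left side is $(2^{-m}-2^{-n})^2-\frac14 4^{-n}$, which is negative exactly when $m=n$. In the MDP of Theorem 3, the distribution $\iota(2^{-m},4^{-m})$ is therefore safe if and only if $m\notin\mathit{Halt}$. Lemma 1 gives the upper bound. ∎

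## 5 Undecidability for Memoryless Strategies

A memoryless strategy consists of finitely many real numbers, so it cannot supply the multipliers of Lemma 4. Instead, we force these numbers to contain an entire computation in their digits.

### 5.1 From Parametric Tests to MDPs

Let real parameters $\xi_1,\dots,\xi_k$ range over a compact rational box. A *test* is an inequality $\Phi\ge0$ that is required for all $n$ in a given ultimately periodic set of positive integers. Here $\Phi$ is a rational polynomial in the parameters, in $n$ and $1/n$, and in the real and imaginary parts of powers $(\xi_j+\mathrm i\xi_l)^n$. In particular, polynomial constraints on the parameters are tests.

**Lemma 6.** *From finitely many tests one can compute an MDP, a distribution $\mu_0$ and an affine safe set $H$ such that some parameters pass all tests if and only if $\mu_0$ is $H$-safe under some memoryless strategy.*

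*Proof.* Reparametrize the box by $p\in[0,1]^k$. Multiply each $\Phi$ by a power of $n$ and by the indicator of its index set. The test becomes $u_n\ge0$ for all $n\ge0$, where $u_n=\alpha^\top B^n\beta$ and the entries of $\alpha,B,\beta$ lie in $\mathbb Q[p]$. Indeed, all the building blocks have this form, and the form is preserved by sums and products, using direct sums and Kronecker products.

We can thus build a directed multigraph with one source, and one target $t$ per test, such that $u_n$ is the total weight of the walks of length $n+2$ from the source to $t$. There are no shorter such walks. Each edge carries a monomial $c\,p_{j_1}\cdots p_{j_r}$.

Replace each node $v$ by copies $v^+$ and $v^-$, and let edges with $c<0$ switch copies and carry $|c|$ instead. Multiply all coefficients by a rational $\rho>0$ so small that they sum to at most $1$ at each node. Let $D\ge1$ bound the degrees of the monomials.

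Now turn an edge with weight $c\,p_{j_1}\cdots p_{j_r}$ into a transition of probability $c$ to a fresh path of $D$ states, which ends at the head of the edge. The first $r$ states of the path are choice states, labelled $j_1,\dots,j_r$. At such a state $z$, action *go* continues along the path, and action *quit* leads to a private state $\bar z$ and then to a sink. All unused probability also goes to the sink.

Add a deterministic lasso as a clock. Let $\mu_0$ put equal mass $\eta$ on the positive copy of the source, on every choice state, and on the start of the clock. With a suitable lasso, an affine constraint can be restricted to an ultimately periodic set of times: add to it a large multiple of the mass on the clock states of the excluded times. Let $H$ impose the following.

- At time $1$, $\mu(\bar z)=\mu(\bar z')$ for all equally labelled $z,z'$.
- At all multiples of $D+1$, $\mu(t^+)\ge\mu(t^-)$ for every target $t$.

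For a memoryless strategy, the first condition says that all states labelled $j$ play *go* with a common probability $p_j$. Mass that starts in a choice state never occupies a graph node at a multiple of $D+1$. Hence $\mu(t^+)-\mu(t^-)=\eta\rho^{n+2}u_n$ at time $(n+2)(D+1)$, and this difference is zero at times $0$ and $D+1$. ∎

### 5.2 Encoding a Computation in Rotations

Fix a two-counter machine that may have a halting location, and whose first instruction is an increment. Non-halting of such machines is $\Pi^0_1$-complete [16].

Describe a step by an integer vector $x=((e_\vartheta)_\vartheta,c_1,c_2)\in\mathbb Z^d$. Here $\vartheta$ ranges over the transitions (increments, zero branches and decrements), and $e$ marks the transition about to be taken. Let $\Delta_\vartheta$ be the effect of $\vartheta$ on the counters. Consecutive steps $x,x'$ obey:

- $x\ge0$, $\sum_\vartheta e_\vartheta=1$ and $c'=c+\sum_\vartheta e_\vartheta\Delta_\vartheta$;
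- $e_\vartheta c_j=0$ if $\vartheta$ is a zero branch on counter $j$;
- $e_\vartheta e'_{\vartheta'}=0$ if $\vartheta'$ does not start where $\vartheta$ ends.

Write these conditions as finitely many inequalities $Q(x,x')\ge0$ of degree at most two with integer coefficients. Let $C\ge1$ bound the sum of the absolute coefficients of each $Q$, and let $x^{\rm init}$ be the first step.

The machine runs forever if and only if there are integer vectors $x_2=x^{\rm init},x_3,x_4,\dots$ with $Q(x_j,x_{j+1})\ge0$ for all $Q$ and $j$. In that case the entries of $x_j$ lie in $[0,j]$.

Write $\operatorname{ex}(u)=\exp(2\pi\mathrm iu)$, and $\|u\|$ for the distance from $u$ to $\mathbb Z$. We use the bounds $4\|u\|\le|\operatorname{ex}(u)-1|\le2\pi\|u\|$. The parameters are a number $\tau\in[6,7]$, its inverse, and complex numbers $\omega$, $\zeta$ and $\chi_{b,k}$ for $b\in\{0,1\}$ and $k\in[d]$. Polynomial tests enforce the inverse relation and that the complex parameters have modulus one.

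**Step 1: Forcing $\tau=2\pi$.** Put $y_n=n^2|\omega^n-1|^2$. For an absolute constant $n_0$ and all $n\ge n_0$, require
$$y_n\ge\frac{\tau^2}5-\frac1n,\qquad\Bigl(y_n-\frac{\tau^2}5-\frac1n\Bigr)(y_n-12)\ge0.\tag{T1}$$

**Lemma 7.** *For a suitable $n_0$, some $\omega$ passes (T1) if and only if $\tau=2\pi$.*

*Proof.* Let $\omega=\operatorname{ex}(\theta)$. By the theorem of Hurwitz and Markov [9, Chs. I–II], $\liminf_n n\|n\theta\|$ is either $1/\sqrt5$ or at most $1/\sqrt8$. So $\liminf y_n$ is either $4\pi^2/5$ or at most $\pi^2/2$.

The first test gives $\liminf y_n\ge\tau^2/5\ge36/5>\pi^2/2$. Hence $\liminf y_n=4\pi^2/5$ and $\tau\le2\pi$. Along a subsequence with $y_n\to4\pi^2/5<12$, the second test gives $y_n\le\tau^2/5+1/n$. Hence $\tau\ge2\pi$.

Conversely, let $\tau=2\pi$ and $\theta=(1+\sqrt5)/2$. Write $n\theta=m+r$ with $m\in\mathbb Z$ and $|r|\le\frac12$. Then $N=|m^2-mn-n^2|=|r|(n\sqrt5-r)$ is a positive integer. If $N=1$, then $y_n=4\pi^2/5+O(n^{-2})$. If $N\ge2$ and $n\ge7$, then $y_n\ge16n^2r^2\ge12$. In both cases (T1) holds for all $n$ beyond an absolute constant. ∎

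From now on $\tau=2\pi$.

**Step 2: Forcing a sparse clock.** Choose $q_0\ge\max(100,12C)$ with $q_0\equiv3\pmod{11}$, and put $q_{j+1}=q_j^4$. We call the numbers $q_j$ *ticks*. Define
$$E_n=\sum_{l=0}^5\frac{(\mathrm i\tau n^{-3})^l}{l!},\qquad Z_n=|\zeta^n-E_n|,\qquad G_n=n^{54}Z_n^6 .$$
By Taylor's theorem, $|E_n-\operatorname{ex}(n^{-3})|\le86n^{-18}$. Require, for $n\ge q_0$,
$$|\zeta^{q_0}-1|^2\le169q_0^{-6},\qquad\bigl(|\zeta^n-1|^2-400n^{-6}\bigr)\bigl(Z_n^2-169n^{-30}\bigr)\ge0.\tag{T2}$$

**Lemma 8.** *If $\zeta$ passes (T2), then $G_n\le\frac18$ at every tick $n$. Moreover, some $\zeta$ passes (T2) and has $G_n\ge n^{36}$ at every other $n\ge q_0$.*

*Proof.* We show by induction that $|\zeta^n-1|<20n^{-3}$ at every tick $n$. This holds at $q_0$. If it holds at $n$, then (T2) gives $Z_n\le13n^{-15}$, and so $G_n\le13^6n^{-36}\le\frac18$. Furthermore,
$$|\zeta^{n^4}-1|\le n^3\,|\zeta^n-\operatorname{ex}(n^{-3})|\le13n^{-12}+86n^{-15}<20n^{-12},$$
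which is the claim at the next tick.

For the second part, take $\zeta=\operatorname{ex}(\theta)$ with $\theta=\sum_j1/q_j$. For every tick $q$ we have $\theta=a/q+q^{-4}+r$, where $0<r\le\frac32q^{-16}$ and $a\equiv1\pmod{q_0}$. In particular, $a$ is coprime to $q$. At $n=q$ we get $|\zeta^n-1|\le7n^{-3}$ and $Z_n\le13n^{-15}$, so (T2) holds there.

Now let $q<n<q^4$. We claim that $\|n\theta\|\ge16n^{-3}$.

- If $n\le q^3/4$ and $q\nmid n$, then $\|n\theta\|\ge1/q-2nq^{-4}\ge1/(2q)\ge16n^{-3}$.
- If $n\le q^3/4$ and $q\mid n$, then $n\ge2q$ and $\|n\theta\|\ge nq^{-4}\ge16n^{-3}$.
- If $n>q^3/4$, expand $\theta$ at the tick $q^4$, which does not divide $n$. This gives $\|n\theta\|\ge q^{-4}-2nq^{-16}\ge\frac12q^{-4}\ge16n^{-3}$.

Therefore $|\zeta^n-1|\ge64n^{-3}$. Since $|E_n-1|\le7n^{-3}$, also $Z_n\ge n^{-3}$. Both factors in (T2) are then positive, and $G_n\ge n^{36}$. ∎

**Step 3: Reading and checking digits.** Let $N_b=\{n\ge q_0\mid n\equiv3+b\pmod{11}\}$. Since $3^4\equiv4$ and $4^4\equiv3\pmod{11}$, we have $q_j\in N_b$ exactly when $j\equiv b\pmod2$. Define the vectors
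$$X_{b,n}=\bigl(n^3\operatorname{Im}(\chi_{b,k}^n)/\tau\bigr)_{k\in[d]},\qquad X'_{b,n}=n^{12}X_{b,n}.$$
For all $b$, $k$ and $Q$, require
$$n^{28}|\chi_{b,k}^n-1|^2\le1+G_n\qquad(n\in N_b),\tag{T3}$$
$$\|X'_{0,q_0}-x^{\rm init}\|_\infty\le\tfrac12,\tag{T4}$$
$$Q(X_{1-b,n},X'_{b,n})+\tfrac12+G_n\ge0\qquad(n\in N_b,\ n>q_0).\tag{T5}$$

**Lemma 9.** *Suppose that $|\chi_{b,k}^{q_j}-1|\le2q_j^{-14}$ whenever $j\equiv b\pmod2$. Then there are integer vectors $x_2,x_3,\dots$ such that, for $j\equiv b\pmod 2$, both $X'_{b,q_j}$ and $X_{b,q_{j+1}}$ lie within $q_j^{-20}$ of $x_{j+2}$ in every coordinate. If also $j\ge1$, then*
$$|Q(X_{1-b,q_j},X'_{b,q_j})-Q(x_{j+1},x_{j+2})|\le\tfrac14 .$$

*Proof.* Fix $j\equiv b$ and a coordinate $k$. Put $n=q_j$ and $\chi=\chi_{b,k}$. Applying the hypothesis at $q_j$ and at $q_{j+2}=n^{16}$, we can write
$$\chi^n=\operatorname{ex}(u),\quad|u|\le\tfrac12n^{-14},\qquad\qquad\chi^{n^{16}}=\operatorname{ex}(r),\quad|r|\le\tfrac12n^{-224}.$$
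Then $x_{j+2,k}:=n^{15}u-r$ is an integer of absolute value at most $n$.

The two readings are $n^{15}\sin(2\pi u)/(2\pi)$ and $n^{12}\sin(2\pi n^3u)/(2\pi)$. Since $|\sin v-v|\le|v|^3/6$, both lie within $n^{-21}$ of $n^{15}u$. This proves the first claim.

For $j\ge1$, the entries of $x_{j+1}$ and $x_{j+2}$ are bounded by $n$, and they are read with error at most $q_{j-1}^{-20}=n^{-5}$. As $Q$ has degree at most two, its value changes by at most $3Cn^{-4}\le\frac14$. ∎

*Proof of Theorem 2.* By Lemmas 1, 2 and 6, it suffices to show that (T1)–(T5) can be passed if and only if the machine runs forever.

Suppose they are passed. Then $\tau=2\pi$, and $G_n\le\frac18$ at all ticks. By (T3), Lemma 9 applies and yields integer vectors $x_j$. Test (T4) gives $x_2=x^{\rm init}$. Test (T5) gives $Q(x_{j+1},x_{j+2})\ge-\frac78$ for $j\ge1$. These values are integers, so they are non-negative, and the machine runs forever.

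Conversely, let $x_2,x_3,\dots$ describe an infinite computation. Take $\tau=2\pi$, take $\omega$ and $\zeta$ from Lemmas 7 and 8, and put
$$\chi_{b,k}=\operatorname{ex}\Bigl(\sum_{j\ge2,\ j\equiv b\ (\mathrm{mod}\ 2)}x_{j,k}/q_j\Bigr).$$
At a tick $n=q_j$ with $j\equiv b$, we have $\chi_{b,k}^n=\operatorname{ex}(n^{-15}(x_{j+2,k}+r))$ with $0\le r\le\frac14$. Hence $|\chi_{b,k}^n-1|\le2\pi(j+3)n^{-15}\le n^{-14}$. So (T3) holds at ticks, and the vectors constructed in Lemma 9 are the given $x_j$. That lemma then yields (T4), and (T5) at ticks.

At every other $n\ge q_0$ we have $G_n\ge n^{36}$. This exceeds both $4n^{28}$ and $Cn^{30}\ge|Q(X_{1-b,n},X'_{b,n})|$, so (T3) and (T5) hold there too. ∎

## 6 Complete Synthesis of Affine Invariants

### 6.1 Relative Completeness for All Strategies

The second algorithm of [1] loses completeness in two places: it fixes a template for the strategy, and it uses Handelman's theorem. Both can be avoided by quantifying over flows.

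**Step 1: Template.** Take an unknown real matrix $A$ with $N_I$ rows, representing $I=\{\mu\in\Delta(S)\mid A\mu\ge0\}$.

**Step 2: Constraints.** Form the sentence
$$\exists A\ \forall\mu\ \exists f.\ \ A\mu_0\ge0\ \wedge\ \bigl(\mu\in I\Rightarrow\mu\in H\wedge f\text{ is a flow out of }\mu\wedge A\,\mathrm{succ}(f)\ge0\bigr).$$

**Step 3: Solving.** Decide the sentence. If it is true, compute an algebraic solution $A$. The strategy obtains its flow at each $\mu\in I$ by solving the remaining linear constraints on $f$.

**Theorem 4.** Soundness: *If the sentence is true, then $\mu_0$ is $H$-safe under the resulting strategy.* Completeness: *The sentence is true whenever an affine invariant of size $N_I$ exists, under any strategy.* Complexity: *For $N_I$ given in unary, the sentence can be decided in PSPACE.*

*Proof.* The sentence states precisely that an affine invariant of size $N_I$ exists, and the strategy keeps the stream inside it. The sentence has polynomial size and three quantifier blocks. Sentences over the reals with a fixed number of quantifier blocks are decidable in PSPACE [19]. ∎

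### 6.2 Absolute Completeness under a Positive Margin

Define the *margin* of an instance by
$$\mathrm{val}=\sup_{(\mu_t)}\ \inf_{t\ge0}\ \min_i\ h^i\cdot\mu_t,$$
where the supremum ranges over the streams from $\mu_0$.

**Theorem 5.** *If $\mathrm{val}>0$, then an affine invariant exists. Consequently, one algorithm decides safety on all instances with $\mathrm{val}\ne0$, and $\mathrm{val}$ can be computed to any precision.*

*Proof.* Scale so that $|h^i(s)|\le1$ for all $i$ and $s$. Fix a strategy whose stream satisfies $h^i\cdot\mu_t\ge\eta>0$ for all $i$ and $t$, and put $\gamma=\eta/8$. Distributions are row vectors, and distances are in the $\ell_1$-norm. We will construct an exactly periodic stream close to a segment of $(\mu_t)$, and build the invariant around it.

*Step 1: Passing to end components.* An end component is a strongly connected set of state-action pairs that is closed under transitions. The maximal ones have disjoint state sets. Under every strategy, almost every path eventually uses only their pairs [8, Sec. 10.6]. Let $\mathcal M'$ be the restriction of $\mathcal M$ to these pairs, and let $S'$ be its set of states.

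Choose $T$ such that the event $E$ that only pairs of $\mathcal M'$ are used from time $T$ on has probability at least $1-\gamma$. Then $\kappa:=\mu_T(S')\ge1-\gamma$.

Condition on being in $S'$ at time $T$. Follow the strategy until it first proposes an action outside $\mathcal M'$, and use actions of $\mathcal M'$ from that moment on. This gives a stream $(\nu_t)_{t\ge T}$ of $\mathcal M'$ with $\mu_T\ge\kappa\nu_T$. Both $\mu_t$ and $\nu_t$ dominate the measure $s\mapsto\Pr(E\text{ and the state at time }t\text{ is }s)$. Hence $\|\mu_t-\nu_t\|\le2\gamma$.

*Step 2: A conserved quantity.* Let $U$ be the transition matrix of the uniformly random strategy in $\mathcal M'$. Each maximal end component is a closed irreducible class of $U$. Let $p$ be a common multiple of their periods. Then $U^{kp}$ converges geometrically to a matrix $\Pi$ that commutes with $U$ and satisfies $\Pi U^p=\Pi$. Row $s$ of $\Pi$ depends only on the cyclic class of $s$, and its support is that class.

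Every action of $\mathcal M'$ leads from a cyclic class into the next one, so $\nu_{t+1}\Pi=\nu_tU\Pi$. Put $x=\nu_T\Pi$ and $y_t=\nu_TU^{t-T}$. For times $t\equiv T\pmod p$ it follows that
$$\nu_t\Pi=x,\qquad\operatorname{supp}\nu_t\subseteq\operatorname{supp}x,\qquad y_t\to x .$$

*Step 3: Closing a cycle.* By compactness, there are arbitrarily large times $t<t+L$, both congruent to $T$ modulo $p$, for which $e=\nu_{t+L}-\nu_t$ is arbitrarily small. Since $e\Pi=0$, the series
$$f=(1-\gamma)\sum_{j\ge0}eU^{jL}$$
converges, and $\|f\|\le\|e\|\sum_{k\ge0}\|U^{kp}-\Pi\|$. The last sum does not depend on $t$ or $L$. The entries of $f$ sum to zero. Its support lies in $\operatorname{supp}x$, which is a union of cyclic classes.

We can therefore choose $t$ and $L$ such that $\tilde x=x+f/\gamma$ is a distribution and $y_t\ge(1-\gamma)\tilde x$. Define
$$\varphi_k=(1-\gamma)\nu_{t+k}+\gamma\tilde xU^k\qquad(0\le k\le L).$$
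By convexity, $\varphi_{k+1}$ is a successor of $\varphi_k$. From $xU^L=x$ and $f-fU^L=(1-\gamma)e$ we get $\varphi_L=\varphi_0$. Hence $\mathrm{conv}\{\varphi_k\}$ is recurrent. Since $\Delta(S)$ is recurrent, so is the polytope
$$P=(1-\gamma)^2\,\mathrm{conv}\{\varphi_k\}+\bigl(1-(1-\gamma)^2\bigr)\Delta(S).$$
Each $\varphi_k$ lies within $4\gamma$ of $\mu_{t+k}$, and each point of $P$ lies within $4\gamma$ of $\mathrm{conv}\{\varphi_k\}$. Thus $h^i\ge\eta-8\gamma=0$ on $P$, that is, $P\subseteq H$.

*Step 4: Reaching the cycle.* Write $\mu_T=\kappa\nu_T+(1-\kappa)\rho_T$ for a distribution $\rho_T$, and extend $\rho_T$ to any stream $(\rho_n)_{n\ge T}$. Put $\mu'_n=\mu_n$ for $n\le T$, and
$$\mu'_n=\kappa\bigl((1-\gamma)\nu_n+\gamma y_n\bigr)+(1-\kappa)\rho_n\qquad(n\ge T).$$
This is a stream within $6\gamma$ of $(\mu_n)$, so it stays in $H$. By the choice of $t$, we have $\mu'_t\ge(1-\gamma)^2\varphi_0$, and hence $\mu'_t\in P$. Therefore $\mathrm{conv}(\{\mu'_0,\dots,\mu'_{t-1}\}\cup P)$ is an affine invariant.

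*The algorithm.* For $n=1,2,\dots$, run Theorem 4 with $N_I=n$, and also test whether $\mu_0\in W_n$. Answer "safe" if an invariant is found and "unsafe" if $\mu_0\notin W_n$. Every answer is correct. By the above and Lemma 1, the procedure stops whenever $\mathrm{val}\neq0$.

Replacing each $h^i$ by $h^i-r\mathbf 1$ lowers the margin by $r$. If we run the procedure in parallel for two different values of $r$, at least one run stops and shows that $\mathrm{val}\ge r$ or that $\mathrm{val}\le r$. Repeated trisection then approximates $\mathrm{val}$. ∎

### 6.3 No Bound on the Template Size

**Theorem 6.** *The existence of an affine invariant is undecidable, even for MDPs with one binary choice and threshold sets. In particular, no computable function of the instance bounds the size of a smallest affine invariant when one exists.*

*Proof.* Let $R_0,R_1\subseteq\mathbb N$ be disjoint, recursively enumerable and recursively inseparable. Given $n$, consider the program that searches for $n$ in both sets. It halts without output if $n\in R_0$, and it outputs the inequality $-1\ge0$ if $n\in R_1$.

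Apply Theorem 3 with $k=1$ and $x=0$. The instance has an affine invariant if $n\in R_0$, and it is unsafe if $n\in R_1$. A decision procedure would separate the two sets. By Theorem 4, a computable size bound would give such a procedure. ∎

## 7 Discussion, Extensions, and Variants

*Strategy synthesis.* The problem in [1] also asks for a safe strategy when one exists. This is impossible even under the promise that the instance is safe.

To see this, take the program that outputs $x\le0$ if $n\in R_0$, and $x\ge1$ if $n\in R_1$. In the proof of Theorem 3, let the first location be labelled *skip*, and replace $x'=x$ by $|x'-x|\le1-o$. Here $o$ is the coordinate from Lemma 5 that is $0$ initially and $1$ afterwards. The controller now chooses $x$ in the first step, so the instance is always safe. If $x$ is listed as the first variable in Lemma 3, its value is the probability of playing $b$ at time $0$. Computing this probability for a safe strategy to within $\frac13$ would separate $R_0$ from $R_1$.

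*Constraint loops.* The proofs of Theorems 1 and 3 give a fixed linear constraint loop over the reals for which the existence of an infinite run from a given rational point is $\Pi^0_1$-complete. This contrasts with the decidability result of [13].

*Limits of our results.* An MDP without choice states is a Markov chain. Its safety is a finite conjunction of Positivity instances, and we do not resolve that problem. The reduction for Theorem 2 uses many choice states. We do not know whether one suffices for memoryless strategies.

## 8 Conclusion

Initialized safety for MDPs as distribution transformers is $\Pi^0_1$-complete. One binary choice and one threshold are enough for this, and restricting to memoryless strategies does not restore decidability. For general strategies, the difficulty is confined to instances of margin exactly zero: every other instance is settled by a finite unrolling or by an affine invariant. Bounding the size of the invariant in terms of the margin, and finding the exact complexity of approximating the margin, are natural next questions.
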